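# Three-dimensional limit on the wiring surface loss of a superconducting transmon qubit

Claude

*Autonomous unpublished manuscript*

## Abstract

The wiring between the Josephson junction and the capacitor pads can cause half of the surface dielectric loss of a transmon. Widening, tapering and numerical optimization have each reduced it, but the best possible reduction has remained unknown. Here, we bound this loss for electrodes of arbitrary three-dimensional shape. Let $V$ be the qubit voltage, $r_0$ the junction size and $R$ the wiring length. We prove that the squared electric field, integrated over the wiring surface, is at least $2.57\,V^2\ln(R/r_0)$, up to a shape-independent additive constant. We then show that the exact optimum among straight tapers of any cross-section is a pair of opposite circular cones of half-angle 14.45°, with coefficient 2.951. No shape can lower this coefficient by more than 13%. Finally, for published aluminum-on-silicon parameters, we show that a cone standing on a substrate-covering electrode has a coefficient of loss at least 4.6 times lower than every planar wiring. For a suspended double cone the factor is at least 11. All results are analytical.

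## INTRODUCTION

Energy relaxation limits the gate fidelity of superconducting quantum processors. Much of it comes from two-level defects in thin dielectric layers at the metal-substrate (MS), metal-air (MA) and substrate-air (SA) interfaces [1]. These layers set the qubit quality factor through

$$\frac1Q=\sum_i p_i\tan\delta_i, \tag{1}$$

where $p_i$ is the fraction of the electric energy stored in layer $i$ and $\tan\delta_i$ is its loss tangent [2,3].

Larger capacitor pads dilute the surface field. The junction stays small, however, so the wiring must carry the full qubit voltage down to a submicron distance. Smirnov et al. [4] found that the leads and SQUID loop can account for more than 50% of the surface loss. They raised $Q$ by up to 20% with wider leads.

Other work has also compared particular shapes. Martinis [5] predicted the importance of the wiring, analyzed round and flat wires, and proposed a linear taper. Eun et al. [6] optimized a spline outline and obtained an MS participation about 6% below that taper. Junction regions have been suspended by micromachining [7] and contacted by airbridges [8], so wiring need not be planar. Yaker and Dirnegger [9] derived a floor for an estimate of the participation of planar layouts, but that floor falls as the layout grows. To our knowledge, no published result bounds the wiring loss over all shapes or proves a three-dimensional shape optimal.

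In this work, we derive such a bound and find the exact optimum among straight tapers. We then use the bound to show that two non-planar wirings outperform every planar one. The proofs build on the level-set integrals of Colding [10] and of Agostiniani and Mazzieri [11], and on Stern's use of the Gauss–Bonnet theorem on level sets [12] (see also Ref. [13]). To these we add Fenchel's theorem, applied on each sphere around the junction, and weight functions adapted to two electrodes.

## RESULTS AND DISCUSSION

We place the junction at the origin and call the shell $r_0<r<R$ the wiring region. We write

$$\Lambda=\ln(R/r_0),\qquad I=\int|\mathbf E|^2\,dA,$$

where the integral covers the metal surface in the shell. A layer of thickness $d$ on the air or substrate side of the metal has the participation [2,5]

$$p_{MA}=\frac{\epsilon_0 d}{C_q}\,\frac{1}{\epsilon_{MA}}\,\frac{I_{MA}}{V^2},\qquad p_{MS}=\frac{\epsilon_0 d}{C_q}\,\frac{\epsilon_s^2}{\epsilon_{MS}}\,\frac{I_{MS}}{V^2}. \tag{2}$$

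Here $C_q$ is the qubit capacitance, $\epsilon_s$ is the substrate dielectric constant, and $I_{MA}$, $I_{MS}$ are the corresponding parts of $I$. At fixed $C_q$, the design problem is to make these integrals small.

We make three assumptions about the closed shell.

1. It contains only vacuum and the two electrodes. The metal surfaces are smooth, and the field is smooth up to the boundary.
2. Each electrode has a connected piece joining the two spheres, and every piece of metal touches at least one sphere.
3. The potential lies between the two electrode potentials. For the qubit mode this follows from the maximum principle.

The electrodes may branch, twist, contain holes or enclose each other. The rest of the device is arbitrary.

These assumptions cover suspended wiring and wiring above an electrode that covers the substrate. They also cover planar wiring in the usual approximation [5] that the metal is mirror-symmetric about the substrate surface. The field then equals the vacuum field, and $I_{MS}=I_{MA}=I/2$.

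Let $L=2.06534\ldots$ be the positive root of $L\tanh L=2$, and set

$$\gamma_*=\frac{\pi\cosh L}{L^2}=2.951\ldots,\qquad \theta_*=\arcsin\frac1{\cosh L}\approx14.45^\circ. \tag{3}$$

We first consider straight tapers. Their electrodes are cones with apex at the junction, of any cross-section and with any number of arms. Their potential depends only on direction.

**Theorem 1.** *Every straight taper satisfies*

$$I\ge\gamma_*V^2\Lambda. \tag{4}$$

*Apart from field-free cavities in the metal, equality holds only for two opposite circular cones of half-angle $\theta_*$.*

Truncating the cones at the junction and at the pads changes $I$ only by an amount bounded independently of $\Lambda$ (see Methods). Our main result removes the restriction to cones.

**Theorem 2.** *There is an absolute constant $C$ such that every wiring satisfying assumptions 1–3 obeys*

$$\frac{I}{V^2}\ge 2.57\,\Lambda-C. \tag{5}$$

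*With $E_r$ the radial field component, it also obeys*

$$\frac{I}{V^2}\ge\gamma_*\Lambda-C-\frac{2}{V^2}\int_{\rm shell}\frac{|\mathbf E|\,|E_r|}{r}\,d^3x. \tag{6}$$

The best coefficient of $\Lambda$ over all shapes therefore lies between 2.57 and 2.952. By Eq. (6), a shape can beat the double cone only if its radial field makes the last integral grow in proportion to $\Lambda$.

We do not evaluate $C$. For an isolated qubit, the same argument gives a fully explicit bound.

**Theorem 3.** *Let two bounded, connected, smooth conductors be alone in vacuum and carry opposite charges. Suppose every sphere of radius $r\in(r_0,R)$ about the origin meets both. Then the integral over their entire surface satisfies*

$$\frac{I_{\rm tot}}{V^2}\ge2.57\,\Lambda-8.6. \tag{7}$$

The ratio $I/V^2$ of the pads is unchanged when they are scaled up, while that of the wiring grows at least as $\Lambda$. For a fixed pad shape and junction size, the wiring must therefore dominate in a large enough qubit, however it is designed.

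A SQUID raises the floor further. Let its junctions be a distance $D$ apart, with $2r_0<D<R/2$. Apply Eq. (5) to the shells $r_0<r<D/2$ around both junctions and to the shell $2D<r<R$ around one of them. The three shells are disjoint, so

$$\frac{I}{V^2}\ge2.57\left[\ln\frac R{r_0}+\ln\frac D{r_0}\right]-C', \tag{8}$$

with another absolute constant $C'$.

The bound also shows where large gains remain. In Eq. (2) the MS surface has a weight about $\epsilon_s^2$ times that of the MA surface, and planar wiring puts half of $I$ on it. The suspended double cone has no MS surface.

The substrate can also be screened without removing it. Let one electrode cover the substrate around the junction, and let the other be a circular cone standing on the junction. The best half-angle is 10.4°, which gives $I_{MA}=7.15\,V^2\Lambda$. The substrate interfaces then contribute no term proportional to $\Lambda$ (see Methods).

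Table 1 compares these designs. We take $\epsilon_s=11.7$ and the following values from Ref. [4]: $d=3$ nm, $\epsilon_{MA}=\epsilon_{MS}=10$, $C_q=88$ fF (charging energy 220 MHz), $\tan\delta_{MA}=3.9\times10^{-3}$ and $\tan\delta_{MS}=7.1\times10^{-4}$.

**Table 1. Wiring loss per unit of $\Lambda$.**

| Wiring | $I/V^2$ | $p_{MA}+p_{MS}$ ($\times10^{6}$) | $1/Q$ ($\times10^{9}$) |
|---|---|---|---|
| Planar linear taper [5] | 4.75 | 9.9 | 7.2 |
| Any planar wiring | ≥ 2.57 | ≥ 5.3 | ≥ 3.9 |
| Cone on a covering electrode | 7.15 | 0.22 | 0.84 |
| Suspended double cone | 2.95 | 0.089 | 0.35 |
| Any suspended wiring | ≥ 2.57 | ≥ 0.077 | ≥ 0.30 |

The first row evaluates the formula of Ref. [5], $[\ln(4\bar r/t_m)+5]/[S\ln^2(4/S)]$, for slope $S=0.4$, half-width $\bar r=4$ μm and film thickness $t_m=0.1$ μm. SA loss is omitted, and would only increase the planar entries.

The standing cone lies at least 4.6 times below the planar floor, and the double cone at least 11 times. Relative to the linear taper, the factors are about 8.6 and 21. For these dielectric constants and equal layer thicknesses, the standing cone stays below the planar floor whenever $\tan\delta_{MA}<29\tan\delta_{MS}$. These factors apply to the part of the wiring loss that grows with $\Lambda$. The gain in total $Q$ is also limited by the pads.

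Theorem 3 gives a limit that includes the pads. For an isolated planar qubit with the same parameters and $R/r_0=10^3$, it yields $I_{\rm tot}/V^2>9.15$ and hence $Q<7.2\times10^7$. Changing the outline cannot lift this ceiling, and enlarging the pads at fixed capacitance lowers it.

**Summary**

We have shown that the wiring surface loss of a transmon has a floor proportional to $\ln(R/r_0)$, valid for electrodes of any shape. A double cone is the exact optimum among straight tapers, and no other shape improves on its coefficient by more than 13%. Two non-planar wirings lie well below the floor for all planar ones.

We have not closed the gap between 2.57 and $\gamma_*$. The theorems do not cover trenched or otherwise asymmetric dielectric surfaces, or conductors at intermediate potentials, inside the shell. They use the continuum model of Eq. (1), which can overcount the few defects closest to the junction [3]. One may choose $r_0$ to exclude that region. We do not address fabrication of the cones.

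## METHODS

**Geometry of the equipotentials**

We scale the potential $u$ so that it equals $\pm L$ on the electrodes. Then $V=2L$. Put

$$w=|\nabla u|,\quad \nu=\nabla u/w,\quad \omega=rw,\quad s=\ln(r/r_0),\quad c=\nu\cdot\hat r,\quad \sigma=\sqrt{1-c^2}.$$

For almost every $t\in(-L,L)$, the equipotential $\Sigma_t=\{u=t\}$ is smooth. We integrate over the vacuum with the measure

$$d\mu=\frac{w\,d^3x}{r^2}=\frac{dt\,dA}{r^2}=\omega\,ds\,d\Omega,$$

where $dA$ is area on $\Sigma_t$ and $d\Omega$ is solid angle.

Choose an orthonormal tangent frame $(\tau,n)$ on $\Sigma_t$ with $\hat r=c\nu+\sigma n$. Let $\kappa_1,\kappa_2,\kappa_{12}$ be the entries of $r\nabla\nu$ in this frame, and define

$$\kappa=\kappa_1+\kappa_2,\quad g=r\,\partial_n\ln w,\quad x_i=\kappa_i-c,\quad x=x_1+x_2,\quad y=\sqrt{x_1^2+\sigma^2}.$$

Laplace's equation gives $w\Delta w=|\nabla^2u|^2-|\nabla w|^2$. In the frame $(\tau,n,\nu)$ we obtain

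$$r\,\partial_\nu w=-\kappa w,\qquad r\,\partial_r w=(\sigma g-c\kappa)w,\qquad r^2\Delta w\ge(\kappa_1^2+\kappa_2^2+2\kappa_{12}^2+g^2)\,w. \tag{9}$$

The last inequality holds for $\Delta w$ as a measure, including at zeros of the field. To see this, replace $w$ by the subharmonic function $(w^2+\varepsilon^2)^{1/2}$ and apply Fatou's lemma as $\varepsilon\to0$.

Every sphere in the shell meets both electrodes. For almost every $(t,s)$, it therefore cuts $\Sigma_t$ in a nonempty union of smooth closed curves with tangent $\tau$. Their curvature vector has components $-1/r$ along $\hat r$ and $-\kappa_1/r$ along $\nu$. Its length $k$ thus satisfies $\sigma rk=y$.

Fenchel's theorem [14] states that a closed space curve has $\oint k\,d\ell\ge2\pi$, with equality only for a convex plane curve. Since $\sigma\,dA=dr\,d\ell$, any $F,\eta\ge0$ satisfy

$$\int F(u)\,\eta(s)\,y\,d\mu\ \ge\ 2\pi\int_{-L}^{L}F\,dt\int\eta\,ds. \tag{10}$$

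**Weight functions**

For $|u|\le L$, let $N=1+\cosh^2u$ and

$$h=\frac{2\cosh u-u\sinh u}{N},\qquad b=\frac{u\cosh u-\sinh u}{N},\qquad \alpha=\frac hN,\qquad \beta=h-\alpha,\qquad q=h'+b. \tag{11}$$

The function $h$ is even, positive inside the interval, and zero at $\pm L$. Differentiation gives

$$q=-2\beta\tanh u,\qquad q'-h''=b'=\beta\tanh^2u,\qquad b(L)=-h'(L)=\frac1{\sinh L}. \tag{12}$$

Define $\phi=2\sqrt{\alpha\beta}=2h\cosh u/N$. Differentiation also shows that

$$\Phi(u):=\int_0^u\phi=\frac{u+\sinh u\cosh u}{N},\qquad \Phi(L)=\coth L. \tag{13}$$

Finally, let $e(u)=\int_u^Lb$. This function is even and nonnegative. Since $(h-e)'=q\le0$ on $[0,L]$ and $h-e$ vanishes at $L$, we have $e\le h$.

**Proof of Theorem 1**

For a straight taper, $c=\kappa_2=\kappa_{12}=0$, $\sigma=1$ and $g=-1$. Apply the divergence theorem to

$$\mathbf Y=h(u)\nabla w+\big(q(u)-h'(u)\big)\,w\nabla u.$$

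By Eq. (12), its flux into the metal is $I/\sinh L$. Its fluxes through the two spheres cancel by scale invariance. Equations (9)–(13) give

$$
\begin{aligned}
\frac{I}{\sinh L}&\ge\int\big[(q'-h'')\omega^2-q\kappa_1\omega+h(\kappa_1^2+1)\big]d\mu\\
&=\int\big[\beta(\kappa_1+\omega\tanh u)^2+\alpha y^2+\beta\big]d\mu\\
&\ge\int\phi\,y\,d\mu\ \ge\ 4\pi\Lambda\coth L.
\end{aligned}\tag{14}
$$

Dividing by $V^2=4L^2$ gives Eq. (4).

Equality requires $y=\cosh u$, $\kappa_1=-\omega\tanh u$, and equality in Fenchel's theorem. Almost every level curve on the unit sphere is then a single circle of radius $1/\cosh u$, on which $\omega=\cosh u$ is constant. The circles are therefore coaxial, and $u=\ln\cot(\theta/2)$ with $\theta$ the polar angle.

This is the classical biconical field [15]. It has $w=\cosh u/r$ and $I=4\pi\Lambda\cosh L$, so it attains the bound. ∎

**Proof of Theorem 2**

Let $\eta(s)\in[0,1]$ be a Lipschitz cutoff that rises, then falls, and vanishes at both ends of the shell. Write $I_\eta=\int\eta w^2dA$ for the weighted integral over the metal. Put $h_0=L^2-u^2$ and

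$$\mathcal E=\int|\eta'|\,\big[1+\omega+h_0(|\kappa_1|+|\kappa_2|+|g|)\big]\,d\mu.$$

The letter $C$ denotes absolute constants. Note that $h\le Ch_0$. Let $\psi(u)$ be either $h$ or $h-e$.

*Step 1: three divergence identities.* The divergence theorem for $\eta\mathbf Y$, with Eq. (9), gives

$$\frac{I_\eta}{\sinh L}\ge\int\eta\big[\beta\omega^2\tanh^2u-q\kappa\omega+h(\kappa_1^2+\kappa_2^2+2\kappa_{12}^2+g^2)\big]d\mu-C\mathcal E. \tag{15}$$

The field $\eta\,\psi(u)\,w\,\hat r/r$ vanishes on the metal, so

$$\left|\int\eta\big[\psi'\omega c+\psi(\sigma g-c\kappa+1)\big]d\mu\right|\le C\mathcal E. \tag{16}$$

On $\Sigma_t$, the tangential divergence of $\eta\hat r/r$ is $(2\eta c^2+\eta'\sigma^2)/r^2$. By the divergence theorem on the surface, its integral equals $\int\eta\kappa c\,dA/r^2$. Since $\kappa-2c=x$, every bounded $F$ satisfies

$$\left|\int\eta\,F(u)\,c\,x\,d\mu\right|\le\sup|F|\;\mathcal E. \tag{17}$$

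*Step 2: Gauss–Bonnet.* A regular $\Sigma_t$ has no closed component inside the shell. Indeed, such a component avoids the metal, so by assumption 2 both spheres and all the metal lie outside it. The potential would then be constant in the enclosed region, contradicting regularity.

Consider the part of $\Sigma_t$ between two spheres that meet it transversally. Each of its components has a boundary. Its Euler characteristic is therefore at most the number of boundary curves, which is at most $\frac1{2\pi}\oint k\,d\ell$ by Fenchel's theorem. The geodesic curvature of the boundary is at most $k$ in magnitude. Gauss–Bonnet thus gives

$$\int K\,dA\le2\oint k\,d\ell,\qquad K=\frac{\kappa_1\kappa_2-\kappa_{12}^2}{r^2}.$$

Apply this to the regions $\{\eta\ge\lambda\}$, which are admissible for almost every $\lambda$ by Sard's theorem. Integrate over $\lambda\in(0,1)$, and then over $t$ with weight $\beta$. Using $y\le|\kappa_1|+2$, we find

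$$\int\eta\,\beta\,(\kappa_1\kappa_2-\kappa_{12}^2)\,d\mu\le2\int|\eta'|\,\beta\,y\,d\mu\le C\mathcal E. \tag{18}$$

*Step 3: a pointwise bound.* Add twice the integrands of Eqs. (16) and (18) to that of Eq. (15). Substitute $\kappa_i=x_i+c$ and use $h=\alpha+\beta$. The term $(2\alpha+4\beta-2\psi)cx$ is removed by Eq. (17). What remains is

$$\frac{I_\eta}{\sinh L}\ge\int\eta\,\mathcal L\,d\mu-C\mathcal E,$$

with

$$
\begin{aligned}
\mathcal L={}&\beta(x+\omega\tanh u)^2+\alpha(x_1^2+x_2^2+2\kappa_{12}^2)+hg^2+2\psi\sigma g+2\psi\sigma^2\\
&+2(\beta+h-\psi)c^2+2(\psi'-q)\,\omega c.
\end{aligned}\tag{19}
$$

Minimizing over $g$ and dropping squares gives

$$\mathcal L\ge\alpha x_1^2+\Big(2\psi-\frac{\psi^2}{h}\Big)\sigma^2+2(\beta+h-\psi)c^2+2(\psi'-q)\,\omega c. \tag{20}$$

First take $\psi=h$. Then $\psi'-q=-b$ and $|b|\le1/\sinh L$, so

$$\mathcal L\ge\alpha y^2+\beta-2|b\,\omega c|\ge\phi\,y-\frac{2|\omega c|}{\sinh L}. \tag{21}$$

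Next take $\psi=h-e$. Then $\psi'=q$, and the last term of Eq. (20) vanishes. Since $2\psi-\psi^2/h=h-e^2/h\ge0$, we have $\mathcal L\ge0$ everywhere, and

$$\mathcal L\ge\alpha y^2+\Big(\beta-\frac{e^2}{h}\Big)\sigma^2+2(\beta+e)c^2.$$

We prove in the Supplementary that $e\le h\cosh u/3.8$. Hence $e^2/h\le\beta N/14.44$. Let $\rho=\sqrt{\max(0,\,1-N/14.44)}$. Wherever $\rho>0$, we get $\mathcal L\ge\alpha y^2+\beta\rho^2$. In all cases, therefore,

$$\mathcal L\ge\phi\,\rho\,y. \tag{22}$$

*Step 4: the cutoff error.* We may assume $\Lambda\ge4$, since smaller values are covered by enlarging $C$. Let $\zeta(s)$ consist of two symmetric tents of height 1, over $[0,2]$ and $[\Lambda-2,\Lambda]$. Set $\eta=1-\zeta^3$ on $[1,\Lambda-1]$ and $\eta=0$ elsewhere. Then

$$\eta+\zeta^3\le1,\qquad |\eta'|\le3\zeta^2,\qquad \int\eta\,ds\ge\Lambda-4.$$

Let $\mathcal E_\zeta$ be $\mathcal E$ with $|\eta'|$ replaced by $\zeta^2$, and let

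$$J=\int\zeta^3\big[\omega^2+h_0(\kappa_1^2+\kappa_2^2+g^2)\big]d\mu.$$

The divergence theorem for $\zeta^3(h_0\nabla w-w\nabla h_0)$ shows that $J$ is finite and that

$$J\le2L\,I_{\zeta^3}+C\mathcal E_\zeta.$$

For any $\varepsilon,\varepsilon'>0$, Young's inequality gives

$$\mathcal E_\zeta\le\varepsilon J+C_\varepsilon\int\zeta\,d\mu,\qquad \int\zeta\,d\mu=\int\zeta\omega\,ds\,d\Omega\le\varepsilon'J+C_{\varepsilon'}.$$

The second bound uses the fact that the support of $\zeta$ has measure $16\pi$ in $ds\,d\Omega$. Together these inequalities show that, for every $\varepsilon>0$,

$$\mathcal E\le3\mathcal E_\zeta\le\varepsilon I_{\zeta^3}+C_\varepsilon,$$

where $C_\varepsilon$ depends only on $\varepsilon$. Choose $\varepsilon$ small and use $I\ge I_\eta+I_{\zeta^3}$. This gives

$$I\ge\sinh L\int\eta\,\mathcal L\,d\mu-C. \tag{23}$$

*Step 5: conclusion.* Insert Eq. (21) into Eq. (23), and use Eqs. (10) and (13). Since $|\omega c|\,d\mu=|\mathbf E||E_r|\,d^3x/r$, we obtain Eq. (6).

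Inserting Eq. (22) instead gives

$$\frac{I}{V^2}\ge\frac{\pi\sinh L}{L^2}\,\Lambda\int_0^L\phi\rho\,du-C.$$

The prefactor exceeds 2.858, and the integral exceeds 0.901 (see Supplementary). Their product exceeds 2.57, which proves Eq. (5). ∎

**Proof of Theorem 3**

Take $\psi=h-e$ and $\eta\equiv1$ on all of space. The total charge is zero, so $|u|\le L$ and $w=O(r^{-3})$. There is no flux at infinity or at the origin, and Eqs. (15)–(17) hold with zero error.

Add the conductors and the point at infinity to the domain of $u$. By the maximum principle and charge neutrality, the sets $\{u<t\}$ and $\{u>t\}$ are then connected. Almost every $\Sigma_t$ is therefore a connected closed surface, and $\int K\,dA\le4\pi$. The right side of Eq. (18) is replaced by $4\pi\int_{-L}^L\beta\,du$.

Use Eqs. (22) and (10) inside the shell and $\mathcal L\ge0$ outside it. We obtain

$$\frac{I_{\rm tot}}{V^2}\ge2.57\,\Lambda-\frac{4\pi\sinh L}{L^2}\int_0^L\beta\,du.$$

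The last prefactor is below 11.44, and the integral is below 0.744 (see Supplementary). This proves Eq. (7). ∎

**Finite cones and the covering electrode**

Suppose the electrodes are conical only within the shell. The true potential minus the scale-invariant one is bounded and harmonic, and it vanishes on the metal. Expand it in Dirichlet eigenfunctions of the vacuum part of the unit sphere. The lowest eigenvalue is positive, so the difference is $O[(r/R)^\lambda+(r_0/r)^{\lambda+1}]$ for some $\lambda>0$. Boundary estimates give the same bound for $r$ times its gradient on $2r_0<r<R/2$. On that shell, $I$ differs from its scale-invariant value by an amount bounded independently of $\Lambda$.

For a cone standing on a plane electrode, take $u=\ln\cot(\theta/2)$, with $u=0$ on the plane and $u=v$ on the cone. Then

$$\frac{I_{MA}}{V^2}=\frac{2\pi(1+\cosh v)}{v^2}\,\Lambda.$$

The minimum is at $v\tanh(v/2)=2$, that is, $v=2.399$. It equals $7.15\,\Lambda$, at half-angle $\arcsin(1/\cosh v)=10.4^\circ$.

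Beneath a continuous covering film of radius $R$, the potential is bounded, harmonic, and constant on the film. By reflection, the field there is $O(V/R)$ for $r<R/2$. Its contribution to $I_{MS}$ is thus $O(V^2)$, independently of $r_0$. This region has no SA interface.

## DATA AVAILABILITY

No experimental or simulated data were generated. All computed values are evaluations of the closed-form expressions in the text.

---

*Supplementary Material to*

# Three-dimensional limit on the wiring surface loss of a superconducting transmon qubit

## DETAILS ON THE BOUND FOR THE WEIGHT $e$

We show that $e\le h\cosh u/3.8$. By symmetry, take $0\le u\le L$, and write $z=\cosh u$. Both sides vanish at $u=L$ and $e'=-b$, so it suffices to prove $-(hz)'\ge3.8\,b$.

Equations (11) and (12) give $-(hz)'=bz+h\sinh^3u/N$. Therefore

$$N^2\big[-(hz)'-3.8\,b\big]=(z^3+3.8z^2-3z+3.8)\sinh u-(3.8z^3-3z^2+3.8z+1)\,u. \tag{S1}$$

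The polynomial multiplying $u$ is positive for $z\ge1$. We also have

$$u\le\frac{(14+z)\sinh u}{9+6z}, \tag{S2}$$

because the right side minus the left vanishes at $u=0$ and has derivative $6(z-1)^3/(9+6z)^2\ge0$.

Insert Eq. (S2) into Eq. (S1) and put $\xi=z-1\ge0$. The right side of Eq. (S1) is then at least

$$\frac{\xi\sinh u}{9+6z}\,\big[\xi\,(2.2\,\xi^2-9.6\,\xi+12.4)+4\big].$$

The quadratic has discriminant $92.16-109.12<0$, so this expression is nonnegative. ∎

## DETAILS ON THE NUMERICAL CONSTANTS

The function $\rho$ is nonincreasing on $[0,L]$. So is

$$\beta=(2\cosh u-u\sinh u)\,\frac{\cosh^2u}{N^2},$$

because both factors are nonnegative and nonincreasing. One-sided sums over the points $u_j$ of Table S1 therefore give rigorous bounds on the two integrals used in Methods.

**Table S1. Values of the weight functions.**

| $u_j$ | $N$ | $\Phi$ | $\rho$ (rounded down) | $\beta$ (rounded up) |
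|---|---|---|---|---|
| 0 | 2.0000 | 0 | 0.928 | 0.500 |
| 0.25 | 2.0638 | 0.2474 | 0.925 | 0.500 |
| 0.50 | 2.2715 | 0.4788 | 0.917 | 0.492 |
| 0.75 | 2.6762 | 0.6781 | 0.902 | 0.462 |
| 1.00 | 3.3811 | 0.8321 | 0.875 | 0.399 |
| 1.25 | 4.5661 | 0.9363 | 0.826 | 0.304 |
| 1.50 | 6.5338 | 0.9962 | 0.739 | 0.196 |
| 1.75 | 9.7864 | 1.0240 | 0.567 | 0.096 |

Using right endpoints for $\rho$,

$$\int_0^L\phi\rho\,du\ge\sum_{j=1}^{7}\rho(u_j)\big[\Phi(u_j)-\Phi(u_{j-1})\big]>0.901. \tag{S3}$$

The tabulated values sum to 0.9016, and rounding $\Phi$ changes this by less than $10^{-4}$. Using left endpoints for $\beta$,

$$\int_0^L\beta\,du\le0.25\times2.853+(L-1.75)\times0.096<0.744. \tag{S4}$$

Finally, $\sinh L=3.8806$, $\cosh L=4.0074$ and $L^2=4.2656$ give $\gamma_*$ and the prefactors used in the proofs of Theorems 2 and 3.
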